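# Excursions and local time at zero for the rough Cox–Ingersoll–Ross process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a local time at zero and an excursion measure for the rough Cox–Ingersoll–Ross process, which is the variance in the rough Heston model. For every Hurst index $H\in(0,1/2)$, the counting measure of its excursions, viewed on the time scale $\varepsilon$ and multiplied by $\varepsilon^d$, converges almost surely. The limit is the product of a self-similar measure and a singular continuous local time whose support is the whole zero set. The exponent $d$ solves an explicit Gamma function equation, and neither $d$ nor the excursion measure depends on the drift or the initial value. Analogues of Lévy's three descriptions of Brownian local time follow, including the downcrossing theorem.

## 1. Introduction

The rough Cox–Ingersoll–Ross (CIR) process is a basic model of rough volatility. It drives the rough Heston model [5], and it is the scaling limit of nearly unstable heavy-tailed Hawkes processes [10]. It is the nonnegative solution of

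$$V_t=v_0+\int_0^t\frac{(t-s)^{H-1/2}}{\Gamma(H+1/2)}\Big((b-\kappa V_s)\,ds+\sigma\sqrt{V_s}\,dW_s\Big),\tag{1.1}$$

where $0<H<1/2$, $\sigma>0$, $v_0,b,\kappa\ge0$ and $v_0+b>0$. Although its Laplace transform is tractable [1, 2], the process is neither Markovian nor a semimartingale.

Its boundary behaviour has been studied only recently. Friesen, Gerhold and Wiedermann [6] and Bourdon and Jeannin [4] showed that $V_t$ has an atom at zero, whatever the drift. A. Tanaka [18] described how this atom forms in Markovian approximations. Huber [7] and Neuman [15] proved that pathwise uniqueness fails. These works leave open how a path moves away from zero and back: how many excursions it makes, what they look like, and by which clock they are counted.

For $H=1/2$ and $0<2b<\sigma^2$, Itô's theory answers these questions [9, 16]. For instance, the number of excursions longer than $\varepsilon$ is asymptotic to $\varepsilon^{-(1-2b/\sigma^2)}$ times a local time. That theory needs the process to regenerate at zero, and the rough process does not. Palm methods can replace regeneration for self-similar processes with stationary increments [12], but $V$ is not of this kind either.

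We answer the three questions for the full range of parameters. Put $\alpha=H+1/2$, and let $d$ be the unique root in $(\alpha,1)$ of

$$\frac{\Gamma(d-\alpha)}{\Gamma(d-2\alpha)}=2\,\frac{\Gamma(1-\alpha)}{\Gamma(1-2\alpha)}.\tag{1.2}$$

For example, $d\approx0.88$ when $H=0.1$. Theorem 4.4 provides a local time $L$ and a measure $\mathbf n$ on paths such that, almost surely,

$$\varepsilon^d\sum_{\text{excursions }e\text{ completed by }t}\delta_{\varepsilon^{-2H}e(\varepsilon\,\cdot)}\longrightarrow L_t\,\mathbf n\qquad(\varepsilon\downarrow0).$$

Theorem 4.6 shows that $L$ is singular and increases exactly on the zero set. To our knowledge, neither $L$ nor $\mathbf n$ has been constructed before.

Several ideas come from earlier work. Boundary exponents for super-Brownian motion were found by linearising a log-Laplace equation at its singular solution [13, 14], and Hughes [8] built a boundary local time in that setting. Žitković [19] connects the rough CIR process with superprocesses. An equation equivalent to (1.2) appears in [18], together with a renewal analysis of the Riccati equation in logarithmic time. Our passage from a conditional one-point estimate to an almost sure limit is in the spirit of [11].

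Section 2 collects the properties of $V$ and of its Riccati equation. Section 3 proves our substitute for regeneration, a ratio limit theorem for the memory of the process near zero. Section 4 constructs $L$ and $\mathbf n$ and applies them to the zero set. The necessary facts about (1.2) are in Appendix A.

## 2. Elementary results for rough CIR processes

Write $*$ for convolution on $(0,\infty)$, and set

$$K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\quad \bar\pi(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\quad \pi=-\bar\pi',\quad c=-\frac{\Gamma(1-\alpha)}{\Gamma(1-2\alpha)},\quad \psi(t)=ct^{-\alpha},\quad \nu=1-d.$$

Then $K*\bar\pi=1$, $c>0$ and $0<\nu<1-\alpha$. The positive constants $C$ and $a$ may change from line to line. Filtrations satisfy the usual conditions.

Multiplying $V$ by $2/\sigma^2$, we take $\sigma=\sqrt2$. In proofs we may also take $\kappa=0$. Indeed, stop the stochastic exponential of $(\kappa/\sigma)\int\sqrt V\,dW$ when $V$ reaches $n$. Under the resulting measure the drift in (1.1) is at most $b$, so the mean of $V_t$ is at most $v_0+b\int_0^tK$. The relative entropies on $[0,T]$ are therefore bounded in $n$, and the exponential is a true martingale. Thus the law of $V$ is locally equivalent to the law with $\kappa=0$. This suffices, since our conclusions are almost sure statements on bounded time intervals.

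Let $\mathcal I$ consist of the nonnegative functions $\mu$, locally bounded on $(0,\infty)$, such that for some $v\ge0$ we have $\mu-v\bar\pi\in L^q_{\rm loc}[0,\infty)$ for all $q<2$. Let $\mathcal I^\downarrow$ consist of its non-increasing members. For an *input* $\mu\in\mathcal I$, consider

$$V_t=K*\mu(t)+\int_0^tK(t-s)\,dM_s,\qquad M_t=\int_0^t\sqrt{2V_s}\,dW_s.$$

By the stochastic Fubini theorem, this is equivalent to

$$\bar\pi*V(t)=\int_0^t\mu(x)\,dx+M_t.\tag{2.1}$$

Equation (1.1) corresponds to the input $v_0\bar\pi+b$.

**Proposition 2.1** ([1, 2]). *For $\mu\in\mathcal I$, equation (2.1) has a nonnegative continuous weak solution, whose law $\mathbb P_\mu$ is unique. It is locally Hölder of every order below $H$, and its moments are locally bounded. For $\lambda\ge0$ and $0\le f\in L^1_{\rm loc}$, the equation*

$$u=\lambda K+K*(f-u^2)\tag{2.2}$$

*has a unique solution $u\in L^2_{\rm loc}$. This solution is nonnegative, and*

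$$\mathbb E_\mu\exp\big(-\lambda V_T-f*V(T)\big)=\exp\big(-\mu*u(T)\big).\tag{2.3}$$

This is [1, Theorems 2.1 and 2.3] and [2, Theorem 6.1], applied to the curve $K*\mu$. The curve is Hölder of every order below $H$ by Hölder's inequality. The positivity condition of [1] follows from $\mu\ge0$ by the computation in [1, Example 2.2(ii)].

We shall use three consequences.

*Additivity.* By (2.3), the sum of independent solutions with inputs $\mu$ and $\mu'$ has law $\mathbb P_{\mu+\mu'}$.

*Scaling.* Put $\Theta_re(t)=r^{-2H}e(rt)$ and $S_r\mu(x)=r^{1-\alpha}\mu(rx)$. If $V$ has input $\mu$, then $\Theta_rV$ has input $S_r\mu$.

*Restarting.* Subtract (2.1) at time $s$ from (2.1) at time $s+t$. This shows that, given $\mathcal F_s$, the process $V_{s+\cdot}$ has law $\mathbb P_{\mu_s}$, where

$$\mu_s(x)=\mu(s+x)+\int_0^sV_{s-z}\,\pi(x+z)\,dz\tag{2.4}$$

(compare [1, Theorem 3.1]). We call $\mu_s$ the *memory* at time $s$. For $s>0$ it belongs to $\mathcal I$, because $\mu_s(x)=V_s\bar\pi(x)+O(x^{\gamma-\alpha})$ for all $\gamma<H$. It is non-increasing if $\mu$ is.

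We need two families of solutions of (2.2). Let $u_\lambda$ be the solution with $f=0$. Next, put $\eta=(1-\alpha)/2$, and call a measurable function $g$ on $(0,3)$ a *weight* if $a\le g(x)\le Cx^{-\eta}$ for some $a,C>0$. Let $u^g$ be the solution with $\lambda=0$ and

$$f(z)=f_g(z):=\int_0^3g(x)\pi(x+z)\,dx\le C\min(z^{-\alpha-\eta},z^{-1-\alpha}).$$

These solutions are $O(K)$ on bounded intervals and continuous on $(0,\infty)$. Letting $\mu$ vary in (2.3) shows that they increase with $\lambda$ and with $g$. Set

$$h_\lambda=1-u_\lambda/\psi,\qquad h^g=1-u^g/\psi,\qquad \varphi_g=f_g/\psi^2,$$

and note that $\varphi_g(z)\le C\min(z^{\alpha-\eta},z^{\alpha-1})$. The function $\Phi$, the kernel $U$ and the averaging operator $\mathcal P$ used below are defined in Appendix A.

**Lemma 2.2.** *We have*

$$h_\lambda=\mathcal P(h_\lambda^2),\qquad h^g=\mathcal P\big((h^g)^2-\varphi_g\big).\tag{2.5}$$

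*Moreover $0<h_1<1$, and $u_\lambda\uparrow\psi$ as $\lambda\to\infty$, so that*

$$\mathbb P_\mu(V_T=0)=e^{-\mu*\psi(T)}.\tag{2.6}$$

*For every weight $g$, the function $t^\nu h^g(t)$ is bounded, and as $t\to\infty$ it converges to*

$$\Lambda(g):=c\,U(\infty)\int_0^\infty\big(h^g(z)^2-\varphi_g(z)\big)z^{\nu-1}dz.\tag{2.7}$$

*Proof.* Put $\mathcal UF=K*(\psi^2F)/\psi$. Like $\mathcal P$, this is a multiplicative convolution with a positive kernel. For $q>2H$, the operators $\mathcal U$ and $\mathcal P$ multiply $t^q$ by $c/(\Phi(q)-c)$ and $c/(\Phi(q)+c)$ respectively. Uniqueness of Mellin transforms gives $\mathcal U=\mathcal P+2\mathcal P\mathcal U$. Since $\Phi(2H)=c$, the operator $2\mathcal P$ fixes $K/\psi$, which is a multiple of $t^{2H}$.

With $j=u/\psi$ and $\varphi=f/\psi^2$, equation (2.2) reads $j=\lambda K/\psi+\mathcal U(\varphi-j^2)$. All integrals converge, because $\varphi$ and $j^2$ are $O(t^q)$ at zero for some $q>2H$. Applying $1-2\mathcal P$ gives $j=\mathcal P(2j-j^2+\varphi)$. As $\mathcal P1=1$, this is (2.5).

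By uniqueness, $h_\lambda(t)=h_1(\lambda^{1/(2H)}t)$, so $h_1$ is non-increasing. Since $u_1\sim K$ at zero, we have $h_1(0+)=1$ and $h_1<1$. Equation (2.5) shows that $h_1>0$ and that $h_1(\infty)=h_1(\infty)^2$. Hence $h_1(\infty)=0$, which proves $u_\lambda\uparrow\psi$ and (2.6).

Fix $q\in(\nu/2,\nu)$ and let $m=c/(\Phi(-q)+c)$. Choose $t_0$ with $h_1(t_0)\le1/(2m)$, and put $B=\sup_{t\le T}t^qh_1(t)$. For $t\le T$ we have $h_1(t)^2\le(t_0^q+B/(2m))t^{-q}$. Applying $\mathcal P$ gives $B\le mt_0^q+B/2$. Thus $h_1(t)^2\le Ct^{-2q}$ for all $t$, and Lemma A.1 yields $h_1(t)\le Ct^{-\nu}$.

Finally, $f_g\ge a>0$ on $(0,1)$. By Hölder's inequality, for $T>1$,

$$\log\mathbb E_\mu e^{-f_g*V(T)}\le\int_0^1\log\mathbb E_\mu e^{-aV_{T-z}}\,dz.$$

Since $\mu$ is arbitrary, $u^g(t)\ge\int_0^1u_a(t-z)\,dz$ for $t>1$. Hence $h^g(t)\le h_a(t-1)$. In the other direction, $h^g\ge-\mathcal P\varphi_g$. By Lemma A.1, $|h^g(t)|\le C\min(1,t^{-\nu})$. The same lemma, applied to (2.5), gives (2.7). ∎

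**Lemma 2.3.** *For constant weights $\theta$, we have $\Lambda(\theta)\to\infty$ as $\theta\downarrow0$, and $\Lambda(\theta)/\theta\to0$ as $\theta\to\infty$. For each $a>0$, we have $\Lambda(a+\theta x^{-\eta})\to\Lambda(a)$ as $\theta\downarrow0$.*

*Proof.* Since $0\le u^\theta\le\theta K*f_1$, we have $h^\theta\to1$ as $\theta\downarrow0$. Fatou's lemma gives the first claim. Monotonicity and (2.2) give $0\le u^{a+\theta x^{-\eta}}-u^a\le\theta K*f_{x^{-\eta}}$. The third claim follows by dominated convergence.

For the second claim, $\Lambda$ is non-increasing, so only a lower bound is needed. Extend $U$ by zero to negative arguments, and put

$$U_n(z)=\frac1n\int_0^nU(s-\log z)\,ds\le\frac1n\int_0^nU(s)\,ds=:\bar U_n.$$

Both $U_n(z)$ and $\bar U_n$ tend to $U(\infty)$. By (2.5) and (A.2),

$$\frac1n\int_0^ne^{\nu s}h^\theta(e^s)\,ds=c\int_0^\infty\big((h^\theta)^2-\theta\varphi_1\big)z^{\nu-1}U_n(z)\,dz.$$

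For fixed $n$ the left side is $O(\sqrt\theta)$, because $u^\theta\ge0$ forces $K(t)\int_0^t(u^\theta)^2\le\theta K*f_1(t)$. Therefore

$$\liminf_{\theta\to\infty}\frac1\theta\int_0^\infty(h^\theta)^2z^{\nu-1}dz\ge\int_0^\infty\varphi_1z^{\nu-1}\frac{U_n(z)}{\bar U_n}\,dz.$$

Let $n\to\infty$ and use (2.7). ∎

**Remark.** Formula (2.6) is due to [6] for the input $v_0\bar\pi+b$. The power $t^{-\alpha-\nu}$ and its renewal interpretation were found in [18], for a different forcing term. In the notation of that paper, $p_*=\alpha+\nu$. We have included proofs because we need the whole family of weights.

## 3. The process near zero

Let $\mathcal D$ be the closed cone of nonnegative non-increasing functions in $L^1(0,3)$, with norm $\|\mu\|=\int_0^3\mu$. Elements of $\mathcal I^\downarrow$ are viewed in $\mathcal D$ by restriction. Let $\mathcal C$ be the class of continuous $F:\mathcal D\to[0,\infty)$ such that

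$$F(\mu)\le C\|\mu\|e^{-a\|\mu\|}\quad\text{for some }a,C>0.$$

Put $w(t)=t^{-\nu}\psi(t)$ and

$$\rho(\mu,T)=\big(\mu*w(T)\big)\,e^{-\mu*\psi(T)}.$$

Let $\mu\in\mathcal I^\downarrow$ and $y=\mu*\psi(T)$. For non-increasing $\phi\ge0$, Chebyshev's correlation inequality gives

$$\mu*(\psi\phi)(T)\le y\,\frac{\int_0^T\psi\phi}{\int_0^T\psi}.\tag{3.1}$$

From this and a change of variables,

$$T^{-\nu}y\le\mu*w(T)\le CT^{-\nu}y,\qquad\rho(\mu,T)\le CT^{-\nu},\qquad\rho(S_\varepsilon\mu,T/\varepsilon)=\varepsilon^\nu\rho(\mu,T).\tag{3.2}$$

The next theorem says that, when the memory is of order one at a late time, the distant past affects its law only through the scalar $\rho$.

**Theorem 3.1.** *There is a non-zero $\sigma$-finite measure $\mathbf m$ on $\mathcal D\setminus\{0\}$ such that, for every $F\in\mathcal C$, we have $\mathbf m(F)<\infty$ and*

$$\mathbb E_\mu F(\mu_T)=\mathbf m(F)\,\rho(\mu,T)+o\big(\rho(\mu,T)+T^{-2}\big)\qquad(T\to\infty),$$

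*uniformly in $\mu\in\mathcal I^\downarrow$. In particular, $\mathbb E_\mu F(\mu_T)\le CT^{-\nu}$ for all such $\mu$ and all $T>0$.*

*Proof.* Write $\langle\mu,g\rangle=\int_0^3\mu g$. For a weight $g$, equations (2.3) and (2.4) give

$$\mathbb E_\mu e^{-\langle\mu_T,g\rangle}=e^{-y+\Delta_g},\qquad\Delta_g=\mu*(\psi h^g)(T)-\langle\mu(T+\cdot),g\rangle.$$

The last pairing is at most $C\mu(T)\le CyT^{\alpha-1}=o(T^{-\nu}y)$. For fixed $R$, inequality (3.1) gives $\mu*(w1_{(0,R)})(T)\le C(R/T)^{1-\alpha-\nu}T^{-\nu}y$. Lemma 2.2 and (3.2) therefore yield

$$\Delta_g=\big(\Lambda(g)+o(1)\big)\,\mu*w(T),\quad\text{uniformly in }\mu.\tag{3.3}$$

Put $\chi_a(\mu)=e^{-a\|\mu\|}-e^{-2a\|\mu\|}$. Every $F\in\mathcal C$ is bounded by a multiple of some $\chi_a$. If $y>T^{\nu/2}$, then (3.2) and (3.3) show that $\mathbb E_\mu F(\mu_T)$ and $\rho(\mu,T)$ are both $o(T^{-2})$. If $y=0$, both vanish. It remains to consider an arbitrary sequence $(\mu^n,T_n)$ with $T_n\to\infty$ and $0<y_n\le T_n^{\nu/2}$.

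Define finite measures on $\mathcal D$ by

$$Q_n(A)=\frac{\mathbb E_{\mu^n}\big[\chi_a(\mu^n_{T_n});\ \mu^n_{T_n}\in A\big]}{\rho(\mu^n,T_n)}.$$

Along this sequence the quantities in (3.3) tend to zero. Hence, for $0\le g\le Cx^{-\eta}$,

$$Q_n\big(e^{-\langle\cdot,g\rangle}\big)\longrightarrow\Lambda(a+g)-\Lambda(2a+g).\tag{3.4}$$

On the set $\{\langle\mu,x^{-\eta}\rangle\le R\}$ we have $\mu(x)\le Rx^{\eta-1}$, so this set is compact in $\mathcal D$ by Helly's theorem. By Lemma 2.3,

$$\lim_{\theta\downarrow0}\lim_{n\to\infty}Q_n\big(1-e^{-\theta\langle\cdot,x^{-\eta}\rangle}\big)=0.$$

Thus $(Q_n)$ is tight. Laplace functionals determine finite measures on $\mathcal D$, so $Q_n$ converges weakly to a measure $Q^a$ which does not depend on the sequence.

By (3.4), $Q^a(\{0\})=\lim_{\theta\to\infty}[\Lambda(a+\theta)-\Lambda(2a+\theta)]$. This is zero, since $\Lambda(\theta)=o(\theta)$. If $F\in\mathcal C$ and $F\le C\chi_a$, then $F/\chi_a$ is bounded and $Q^a$-almost everywhere continuous. So $Q_n(F/\chi_a)\to Q^a(F/\chi_a)$.

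The same observation gives $Q^{a'}=(\chi_{a'}/\chi_a)Q^a$ for $a'>a$. Therefore $\mathbf m=\chi_a^{-1}Q^a$ does not depend on $a$, and it has the stated property. It is non-zero because $\mathbf m(\chi_a)=\Lambda(a)-\Lambda(2a)$ and $\Lambda(0+)=\infty$. ∎

### 3.1. Estimates on a fixed window

Let $J=[1,3]$ and $\gamma=H/2$. Write $[V]$ for the $\gamma$-Hölder norm of $V$ on $J$, including the supremum. For $\mu\ge0$, put

$$|\mu|_*=\|\mu\|+\|\mu\|_{L^{2/(1-\alpha)}(1/2,3)}.$$

Hölder's inequality gives $\sup_J\mu*\psi\le C|\mu|_*$. On $\mathcal D$ we have $|\mu|_*\le C\|\mu\|$, and the two norms give the same convergent sequences.

**Lemma 3.2.** *If $k$ is a sufficiently large power of two, then $\mathbb E_\mu[V]^k\le C_k(|\mu|_*+|\mu|_*^k)$ for all $\mu\in\mathcal I$.*

*Proof.* Put $m=|\mu|_*$ and $I=\int_0^3V_s\,ds$. By (2.1), $\bar\pi(3)I\le m+M_3$. Thus $\mathbb EI\le Cm$, and the Burkholder–Davis–Gundy inequality gives $\mathbb EI^{2k}\le C(m^{2k}+\mathbb EI^k)$. So $\mathbb EI^k\le C(m+m^k)$ for every power of two $k$.

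On $[3/4,3]$ we have $\mathbb EV_t=K*\mu(t)\le Cm$. For $3/4\le s<s'$, split the stochastic convolution at $s$. Since $K\in L^2_{\rm loc}$,

$$\sup_{t\in[s',3]}\mathbb EV_t^{2k}\le C\Big(m^{2k}+\mathbb EI^k+\sup_{t\in[s,3]}\mathbb EV_t^k\Big).$$

By induction, $\mathbb EV_t^k\le C(m+m^k)$ on $[7/8,3]$. Now split at $7/8$, and use that $K$ differs from its translate by $\delta$ by $O(\delta^H)$ in $L^2$. This gives $\mathbb E|V_t-V_s|^{2k}\le C(m+m^{2k})|t-s|^{2kH}$ for $s,t\in J$. Kolmogorov's criterion concludes the proof. ∎

We can now define $\mathbb P_\mu$ on $C(J)$ for every $\mu\ge0$ with $|\mu|_*<\infty$, and in particular for $\mu\in\mathcal D$. Take the sum of independent solutions with inputs $\mu1_{\{n-1\le\mu<n\}}$, which converges by Lemma 3.2. Formula (2.3) passes to the limit for functionals of the path on $J$. So this definition agrees with the earlier one, and additivity, (2.6) and Lemma 3.2 remain valid on $J$.

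**Lemma 3.3.** *For $\mu\in\mathcal D$, we have $\mathbb P_\mu(V\text{ has a zero in }J)\le Ce^{-a\|\mu\|}$.*

*Proof.* By additivity we may assume that $\mu$ is bounded. For the constant input $1$, each $t>0$ has a neighbourhood on which $V$ is positive with positive probability. By compactness and additivity, some constant input gives no zero in $[1/2,5/2]$ with positive probability. A sum of nonnegative processes has a zero only if every summand does. Hence an input which is at least $\theta$ on $(0,5/2)$ gives a zero in $[1/2,5/2]$ with probability at most $Ce^{-a\theta}$.

Restart at time $1/2$. On $(0,5/2)$ we have $\mu_{1/2}\ge\pi(3)\int_0^{1/2}V_s\,ds$. For small $a$, the probability in question is thus at most

$$C\,\mathbb E_\mu\exp\Big(-a\int_0^{1/2}V_s\,ds\Big)=Ce^{-\mu*u(1/2)},$$

where $u=K*(a-u^2)\ge K*a-K*(K*a)^2$. For small $a$, this has a positive lower bound on $[1/4,1/2]$. Finally, $\int_0^{1/4}\mu\ge\|\mu\|/12$. ∎

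## 4. Excursions

From now on $\mathbb P$ refers to the input $\mu_0=v_0\bar\pi+b$, and $\mu_s$ is the corresponding memory. Put

$$Z=\{t>0:V_t=0\},\qquad\rho_{s,t}=\rho(\mu_s,t-s)\le C(t-s)^{-\nu}.$$

We first prove a law of large numbers for functionals of short pieces of the path. Call a measurable $\Xi:C(J)\to[0,\infty)$ *admissible* if $F_\Xi(\mu)=\mathbb E_\mu\Xi$ belongs to $\mathcal C$ and $\mathbb E_\mu\Xi^2$ is bounded by an element of $\mathcal C$. An example is

$$\Xi_0=1_{\{V_1>0\}}e^{-V_1},\qquad F_{\Xi_0}(\mu)=e^{-\mu*u_1(1)}-e^{-\mu*\psi(1)}.$$

Because $0<u_1<\psi$, this functional is admissible and $\mathbf m(F_{\Xi_0})>0$.

For admissible $\Xi$, put $X^\varepsilon_t=\varepsilon^{-\nu}\,\Xi(\Theta_\varepsilon V_{t+\cdot})$. Restarting, scaling and Theorem 3.1 give

$$\mathbb E[X_t^\varepsilon\mid\mathcal F_s]=\mathbf m(F_\Xi)\rho_{s,t}+o\big(\rho_{s,t}+\varepsilon^{2-\nu}(t-s)^{-2}\big)\tag{4.1}$$

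as $(t-s)/\varepsilon\to\infty$, uniformly over the sample space. They also show that $X=X^\varepsilon$ satisfies, for $0\le s<t$,

$$X_t\text{ is }\mathcal F_{t+3\varepsilon}\text{-measurable},\qquad\mathbb E[X_t\mid\mathcal F_s]\le C(t-s)^{-\nu},\qquad\mathbb EX_t^2\le C\varepsilon^{-\nu}t^{-\nu}.\tag{4.2}$$

Take $\Xi=\Xi_0$ and let $\varepsilon\to0$ in (4.1). By bounded convergence, $(\rho_{s,t})_{s<t}$ is a martingale for each $t$.

**Lemma 4.1.** *Let $X\ge0$ be a measurable process satisfying (4.2). For $\varepsilon\le r\le t\wedge1$,*

$$\mathbb E\Big|\int_0^tX_s\,ds-\int_r^t\mathbb E[X_s\mid\mathcal F_{s-r}]\,ds\Big|\le C_t\,r^{d/2}.$$

*Proof.* The integral over $[0,r]$ has mean at most $Cr^d$. Put $\bar X_s=\mathbb E[X_s\mid\mathcal F_{s-r}]$. The variables $X_s-\bar X_s$ and $X_{s'}-\bar X_{s'}$ are orthogonal if $s'-s\ge4r$. If $0<s'-s<4r$, their covariance is at most

$$\mathbb E[X_sX_{s'}]+\mathbb E[\bar X_s\bar X_{s'}]\le Cs^{-\nu}(s'-s)^{-\nu}.$$

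For the first term, use the Cauchy–Schwarz inequality if $s'-s\le6\varepsilon$, and condition on $\mathcal F_{s+3\varepsilon}$ otherwise. For the second, use $\bar X_{s'}\le Cr^{-\nu}$. Integrating, we find that $\int_r^t(X_s-\bar X_s)\,ds$ has second moment at most $C_tr^d$. ∎

**Proposition 4.2.** *There is an adapted non-decreasing process $\ell$ with $\ell_0=0$, locally Hölder of every order below $d$, such that for $s<t$ and integers $k\ge1$,*

$$\mathbb E[\ell_t-\ell_s\mid\mathcal F_s]=\int_s^t\rho_{s,x}\,dx,\qquad\mathbb E[(\ell_t-\ell_s)^k\mid\mathcal F_s]\le C_k(t-s)^{(k-1)d}\int_s^t\rho_{s,x}\,dx.\tag{4.3}$$

*For each admissible $\Xi$ and each geometric sequence $\varepsilon\downarrow0$, almost surely*

$$\int_0^tX_s^\varepsilon\,ds\longrightarrow\mathbf m(F_\Xi)\,\ell_t\quad\text{locally uniformly in }t.\tag{4.4}$$

*Proof.* Put $\ell^r_t=\int_r^{t\vee r}\rho_{x-r,x}\,dx$. By the martingale property, $X_t=\rho_{t-\varepsilon,t}1_{\{t>\varepsilon\}}$ satisfies (4.2). Lemma 4.1 then gives $\mathbb E|\ell^\varepsilon_t-\ell^r_t|\le C_tr^{d/2}$. So $\ell^r_t$ converges to a limit $\ell_t$ in $L^1$, and almost surely along geometric sequences.

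The first identity in (4.3) follows from the martingale property, since $[s,s+r]$ contributes at most $Cr^d$. For the second, write $(\ell^r_t-\ell^r_s)^k$ as an integral over $x_1<\dots<x_k$. Condition successively on $\mathcal F_{x_{k-1}},\dots,\mathcal F_{x_1}$, use (4.2), and apply Fatou's lemma. In particular $\mathbb E(\ell_t-\ell_s)^k\le C_k(t-s)^{kd}$, and Kolmogorov's criterion gives the Hölder version.

For (4.4), take $r=\sqrt\varepsilon$. By (4.1),

$$\int_r^t\mathbb E[X^\varepsilon_s\mid\mathcal F_{s-r}]\,ds=\big(\mathbf m(F_\Xi)+o(1)\big)\ell^r_t+o(1).$$

Lemma 4.1 and the Borel–Cantelli lemma give convergence at rational $t$. Monotonicity in $t$ and continuity of $\ell$ make it locally uniform. ∎

**Definition.** The *excursion space* $\mathcal E$ consists of the continuous $e:[0,\infty)\to[0,\infty)$ such that $\{e>0\}=(0,\zeta)$ for some $\zeta=\zeta(e)\in(0,\infty)$. It carries the metric $\|e-e'\|_\infty+|\zeta(e)-\zeta(e')|$. The *size* of $e$ is $|e|=\max(\zeta,\sup e)$. Each bounded interval on which $V$ is positive, and at whose endpoints it vanishes, defines an element of $\mathcal E$.

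A *test function* is a bounded Lipschitz $G:\mathcal E\to[0,\infty)$ which vanishes on $\{\zeta\ge1\}\cup\{|e|\le\delta\}$ for some $\delta>0$. Let $\Xi_G$ be the sum of $G(e)$ over the excursions starting in $[1,2)$. It depends only on the path on $J$.

**Lemma 4.3.** *For every test function $G$, the functional $\Xi_G$ is admissible.*

*Proof.* There are at most $2([V]/\delta)^{1/\gamma}1_{\{[V]>\delta\}}$ excursions in $J$ of height above $\delta$. The number longer than $\delta$ is at most the number of points of a fixed finite grid at which $V>0$. By (2.6), the latter number has mean at most $C|\mu|_*$. Lemma 3.2 therefore gives, for some $k$,

$$\mathbb E_\mu\big[\Xi_G+\Xi_G^2+\Xi_G^4\big]\le C\big(|\mu|_*+|\mu|_*^k\big).\tag{4.5}$$

This proves the required bounds when $\|\mu\|\le1$. For $\|\mu\|>1$, note that $\Xi_G=0$ unless $V$ has a zero in $J$, and use the Cauchy–Schwarz inequality with Lemma 3.3.

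For continuity, let $V$ and $V'$ be independent, with inputs $\mu$ and $\mu'$. Suppose that $|\mu|_*$ stays bounded and $|\mu'|_*\to0$. Choose $R$ so that $[V]\le R$ with high probability. Divide $J$ into $n$ equal closed cells, where $2/n\le\delta$ and $R(2/n)^\gamma\le\delta/2$. Let $\Sigma$ consist of the first and last zeros of $V$ in each cell that contains a zero.

By independence and (2.6), $V'$ vanishes on all of $\Sigma$ with probability at least $1-Cn|\mu'|_*$. By Lemma 3.2, $\sup_JV'\to0$ in probability. Suppose then that $[V]\le R$, that $V'=0$ on $\Sigma$, and that $\sup_JV'\le\delta/2$.

Every excursion of $V$ or $V+V'$ in $J$ lies between two consecutive points of $\Sigma$. If these points share a cell, the excursion has size at most $\delta$. Otherwise $V>0$ between them, and they are the endpoints of an excursion of both processes. Hence

$$|\Xi_G(V+V')-\Xi_G(V)|\le2n\,\mathrm{Lip}(G)\sup_JV'.$$

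With the uniform integrability given by (4.5), this proves that $\mathbb E_{\mu+\mu'}\Xi_G-\mathbb E_\mu\Xi_G\to0$, uniformly for bounded $|\mu|_*$. Continuity on $\mathcal D$ follows by comparing two nearby inputs with their minimum. ∎

We can now state the main result. Recall that the normalisation $\sigma=\sqrt2$ only multiplies $V$ by a constant.

**Theorem 4.4.** *Let $0<H<1/2$, and let $d$ be given by (1.2). There are a measure $\mathbf n$ on $\mathcal E$ and a constant $c_1\in(0,\infty)$, depending only on $H$, such that*

$$\mathbf n\circ\Theta_r^{-1}=r^{-d}\mathbf n,\qquad\mathbf n(\zeta>x)=x^{-d},\qquad\mathbf n(\sup e>x)=c_1x^{-d/(2H)}\qquad(r,x>0),$$

*and such that the following holds. Let $V$ solve (1.1) with $\sigma=\sqrt2$, $v_0,b,\kappa\ge0$ and $v_0+b>0$. There is an adapted non-decreasing process $L$, locally Hölder of every order below $d$, for which almost surely*

$$\lim_{\varepsilon\downarrow0}\ \varepsilon^d\sum_{e\text{ completed by }t}G(\Theta_\varepsilon e)=\mathbf n(G)\,L_t.\tag{4.6}$$

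*The limit holds simultaneously for all $t\ge0$ and all bounded continuous $G$ vanishing on $\{|e|\le\delta\}$ for some $\delta>0$.*

*Proof.* Write $N^\varepsilon_t(G)$ for the expression under the limit. We have

$$N_t^{r\varepsilon}(G)=r^dN^\varepsilon_t(G\circ\Theta_r).\tag{4.7}$$

*Test functions.* Define a measure on $\{\zeta<1\}$ by

$$\mathbf n_1(A)=\int\mathbf m(d\mu)\,\mathbb E_\mu\#\{\text{excursions in }A\text{ starting in }[1,2)\}.$$

For a test function $G$, we have $\mathbf n_1(G)=\mathbf m(F_{\Xi_G})<\infty$.

Take $\Xi=\Xi_G$ in (4.4). An excursion starting in $[2\varepsilon,t]$ is counted for a set of times $s$ of length $\varepsilon$, so it contributes exactly $\varepsilon^dG(\Theta_\varepsilon e)$ to the integral. Excursions starting after $t$ contribute at most $\int_{t-2\varepsilon}^tX_s^\varepsilon\,ds$, which tends to zero. At most one excursion straddles $t$.

Excursions starting before $2\varepsilon$ are also negligible. If $v_0>0$, there are none for small $\varepsilon$. If $v_0=0$, then $\Theta_\varepsilon V$ has input $b\varepsilon^{1-\alpha}$. Apply (4.5) to this input and to its delay by one time unit. The mean contribution is $O(\varepsilon^d)$, which is summable along geometric sequences. Along each such sequence we thus have, almost surely,

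$$N^\varepsilon_t(G)\longrightarrow\mathbf n_1(G)\,\ell_t\quad\text{for all }t.\tag{4.8}$$

*Self-similarity.* Let $0<r<1$. Since $\mathbb E\ell_t>0$, equations (4.7) and (4.8) along $\varepsilon=r^n$ give $\mathbf n_1(G)=r^d\mathbf n_1(G\circ\Theta_r)$. The measures $r^d\mathbf n_1\circ\Theta_r^{-1}$ on $\{\zeta<1/r\}$ are therefore consistent. They define an extension $\mathbf n_0$ of $\mathbf n_1$ satisfying $\mathbf n_0\circ\Theta_r^{-1}=r^{-d}\mathbf n_0$ for all $r>0$.

The sets $\{1/4<\zeta\le1/2\}$ and $\{\sup e>1,\ \zeta\le1/2\}$ have finite mass. Summing over dyadic lengths, we see that $\beta:=\mathbf n_0(\zeta>1)$ and $\mathbf n_0(\sup e>1)$ are finite.

*Non-triviality.* For $\mu\in\mathcal D\setminus\{0\}$, we claim that

$$\mathbb P_\mu(V_1=0,\ V_{5/4}>0,\ V_{3/2}=0)>0.$$

If $\mu$ is bounded, (2.1) prevents $V$ from vanishing identically on $[0,1]$, so the memory at time $1$ is positive. The claim then follows from (2.6) by restarting at times $1$ and $5/4$. In general, write $\mu=\mu\wedge n+(\mu-n)^+$. For large $n$, the solution with the second input vanishes at both $1$ and $3/2$ with positive probability, and additivity gives the claim.

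Hence $\mathbf n_0\ne0$. By self-similarity, $\beta$ and $\mathbf n_0(\sup e>1)$ are positive. Set $\mathbf n=\mathbf n_0/\beta$ and $L=\beta\ell$. The two tail formulas follow by scaling.

*The full limit.* The space $\mathcal E$ is separable. Apply (4.8) along $\varepsilon=2^{-n}$ to a countable convergence-determining family of test functions. On one event of probability one, we obtain (4.6) along this sequence for all bounded continuous $G$ vanishing on a set $\{|e|\le\delta\}\cup\{\zeta\ge1/2\}$. By (4.7), the bound $1/2$ may be replaced by any $R$.

In particular, the number of excursions before $t$ with length in $(2^{-j-1},2^{-j}]$ is $O(2^{jd})$. So $\limsup_{\varepsilon\downarrow0}N^\varepsilon_t(1_{\{\zeta>R\}})=O(R^{-d})$, and the restriction on $\zeta$ can be removed.

Finally, any sequence $\varepsilon_n\to0$ has a subsequence of the form $r_n2^{-k_n}$ with $r_n\to r\in[1,2]$. The map $(r,e)\mapsto\Theta_re$ is jointly continuous. By (4.7) and the extended continuous mapping theorem, the limit along this subsequence is $r^d\mathbf n(G\circ\Theta_r)L_t=\mathbf n(G)L_t$. ∎

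**Corollary 4.5.** *There is $c_2\in(0,\infty)$, depending only on $H$, such that almost surely, for all $t$,*

$$\begin{aligned}
\lim_{x\downarrow0}x^{d}\,\#\{\text{excursions in }[0,t]\text{ longer than }x\}&=L_t,\\
\lim_{x\downarrow0}x^{d/(2H)}\,\#\{\text{downcrossings from }x\text{ to }0\text{ in }[0,t]\}&=c_1L_t,\\
\lim_{x\downarrow0}x^{-(1-d)/(2H)}\,\mathrm{Leb}\{s\le t:0<V_s\le x\}&=c_2L_t.
\end{aligned}$$

*Proof.* The sets $\{\zeta>1\}$ and $\{\sup e\ge1\}$ have $\mathbf n$-null boundaries. The number of downcrossings differs by at most two from the number of excursions reaching $x$. This gives the first two limits.

For the third, (4.4) with $\Xi=\Xi_0$ gives

$$\lambda^{\nu/(2H)}\int_0^t1_{\{V_s>0\}}e^{-\lambda V_s}\,ds\longrightarrow\mathbf m(F_{\Xi_0})\,\ell_t$$

along geometric sequences $\lambda\to\infty$. The integral is monotone in $\lambda$, so ratios tending to one give the full limit. Now apply Karamata's Tauberian theorem [3, Section 1.7]. ∎

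**Remark.** Theorem 4.4 identifies $\mathbf n$ as the almost sure frequency, per unit local time, of each shape among small excursions. It does not assert that the excursions form a Poisson process.

### 4.1. The support of the local time and the zero set

It remains to show that $L$ registers every visit to zero. In particular, the limits in Corollary 4.5 are positive as soon as $V$ has a zero in $(0,t)$.

**Theorem 4.6.** *Almost surely, $dL$ is singular with respect to Lebesgue measure, and for every open interval $I\subset(0,\infty)$,*

$$Z\cap I\ne\emptyset\iff\mathrm{Leb}(Z\cap I)>0\iff\int_IdL>0.$$

*Thus $Z$ is the support of $dL$ in $(0,\infty)$. It has no isolated points and is nowhere dense.*

*Proof.* By Corollary 4.5, $L$ is constant on intervals disjoint from $Z$ and on intervals contained in $Z$. It therefore suffices to prove the two forward implications and singularity.

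*Step 1: almost surely, every $\tau\in Z$ satisfies*

$$\liminf_{n\to\infty}\|S_{2^{-n}}\mu_\tau\|<\infty.\tag{4.9}$$

Fix $t$. The martingale form of (2.3), given in [2, Theorems 4.3 and 6.1], states that for $s<t$,

$$\mu_s*u_\lambda(t-s)=\mu_0*u_\lambda(t)+\int_0^su_\lambda(t-r)^2V_r\,dr+\int_0^su_\lambda(t-r)\,dM_r.$$

Let $\lambda\to\infty$, and put $y_s=\mu_s*\psi(t-s)$ and $A_s=\int_0^s\psi(t-r)^2V_r\,dr$. Then $y-A$ is a continuous local martingale on $[0,t)$ with bracket $2A$. For $0<\theta<1$, the associated exponential supermartingale gives

$$\mathbb E\exp\big(-\theta y_s+\theta(1-\theta)A_s\big)\le1.$$

Take $s=t-3\varepsilon$. Then $y_s=(S_\varepsilon\mu_s)*\psi(3)\le C\|S_\varepsilon\mu_s\|$. By Lemma 3.3, for some $\theta\in(0,1)$, the conditional probability given $\mathcal F_s$ of a zero in $[t-\varepsilon,t]$ is at most $Ce^{-\theta y_s}$. With $B=2/(\theta(1-\theta))$, it follows that

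$$\mathbb P\big(Z\cap[t-\varepsilon,t]\ne\emptyset,\ A_{t-3\varepsilon}\ge B\log(1/\varepsilon)\big)\le C\varepsilon^2.$$

Sum over $t\in\varepsilon\mathbb N$ in a bounded interval and over $\varepsilon=2^{-n}$. By the Borel–Cantelli lemma, almost surely every $\tau\in Z$ satisfies

$$\int_{2^{-n}}^\tau V_{\tau-z}\,z^{-2\alpha}dz=O(n).$$

By (2.4),

$$\|S_r\mu_\tau\|\le3\mu_0(\tau)r^{1-\alpha}+C\int_0^\tau V_{\tau-z}\,z^{-2\alpha}\min\{(z/r)^\alpha,(r/z)^{1-\alpha}\}\,dz.$$

The sum of the minima over $r=2^{-1},\dots,2^{-n}$ is at most $C\min\{1,(2^nz)^\alpha\}$. Hence $\sum_{j\le n}\|S_{2^{-j}}\mu_\tau\|=O(n)$, which proves (4.9).

*Step 2: the first implication.* Let $\tau$ be the first zero after a given positive rational time, and work on $\{\tau<\infty\}$. Optional stopping of $e^{-y_s}=\mathbb P(V_t=0\mid\mathcal F_s)$ and Fubini's theorem give

$$\mathbb E\big[\mathrm{Leb}(Z\cap[\tau,\tau+3r])\mid\mathcal F_\tau\big]\ge r\int_1^3e^{-(S_r\mu_\tau)*\psi(x)}dx\ge2re^{-C\|S_r\mu_\tau\|}.$$

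So the event $\{\mathrm{Leb}(Z\cap[\tau,\tau+3r])>0\}$ has conditional probability at least $\frac23e^{-C\|S_r\mu_\tau\|}$. As $r\downarrow0$, these events decrease to an event $E\in\mathcal F_{\tau+}=\mathcal F_\tau$. By (4.9), $1_E=\mathbb P(E\mid\mathcal F_\tau)>0$, so $E$ occurs almost surely. Every open interval meeting $Z$ contains one of these countably many times $\tau$.

*Step 3: the second implication.* Fix rationals $0<s<t$. Divide $[s,t]$ into intervals $I_j=[t_j,t_{j+1}]$ of length $\varepsilon$, and let $I'_j$ be the right half of $I_j$. On $(0,\varepsilon)$ we have $\mu_{t_j}\ge\mu_0(t)>0$. Hence

$$\rho_{t_j,x}\ge a\varepsilon^{d-\alpha}\,\mathbb P(V_x=0\mid\mathcal F_{t_j})\qquad(x\in I_j').$$

By (4.3) with $k=2$ and the Cauchy–Schwarz inequality,

$$\mathbb P(\ell_{t_{j+1}}>\ell_{t_j}\mid\mathcal F_{t_j})\ge a\varepsilon^{-d}\int_{I_j}\rho_{t_j,x}\,dx\ge a\varepsilon^{-\alpha}\,\mathbb E\big[\mathrm{Leb}(Z\cap I'_j)\mid\mathcal F_{t_j}\big].$$

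Multiply by $1_{\{\ell_{t_j}=\ell_s\}}$, take expectations and sum over $j$. The events on the left are then disjoint, so

$$\mathbb E\Big[1_{\{\ell_t=\ell_s\}}\,\mathrm{Leb}\Big(Z\cap\bigcup_jI'_j\Big)\Big]\le C\varepsilon^\alpha.$$

As $\varepsilon\to0$, the Lebesgue measure inside tends to $\frac12\mathrm{Leb}(Z\cap[s,t])$. Thus $\ell_t=\ell_s$ almost surely implies $\mathrm{Leb}(Z\cap[s,t])=0$.

*Step 4: singularity.* We have $\rho_{t-r,t}=r^{-\nu}F(S_r\mu_{t-r})$, where $F=\rho(\cdot,1)\in\mathcal C$. If $r^\nu\le\delta$, then $\rho_{t-r,t}\wedge1\le r^{-\nu}(F\wedge\delta)(S_r\mu_{t-r})$. Theorem 3.1 gives

$$\limsup_{r\downarrow0}\mathbb E[\rho_{t-r,t}\wedge1]\le Ct^{-\nu}\,\mathbf m(F\wedge\delta).$$

Letting $\delta\downarrow0$, we see that $\rho_{s,t}\to0$ in probability as $s\uparrow t$.

Let $D$ be the density of the absolutely continuous part of $d\ell$. By (4.3) and the martingale property of $\rho$, for almost every $t$ we have $\mathbb E[D_t\mid\mathcal F_s]\le\rho_{s,t}$ for all rational $s<t$. The left side is a uniformly integrable martingale in $s$, and it tends to zero in probability. Hence $\mathbb ED_t=0$. ∎

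## Appendix A. Ratios of Gamma functions

For $q>\alpha-1$, analytic continuation of the Beta integral gives

$$\Phi(q):=\int_0^1(1-r^q)\,r^{-\alpha}\pi(1-r)\,dr=c+\frac{\Gamma(1-\alpha+q)}{\Gamma(1-2\alpha+q)}.\tag{A.1}$$

The function $\Phi$ increases strictly from $-\infty$ to $\infty$, with $\Phi(0)=0$ and $\Phi(2H)=c$. So $\Phi(-\nu)=-c$ has a unique solution $\nu\in(0,1-\alpha)$. With $d=1-\nu$, this equation is (1.2).

The function

$$\Psi(q):=\Phi(q-\nu)+c=\int_0^\infty(1-e^{-qy})\,e^{-(1-\alpha-\nu)y}\,\pi(1-e^{-y})\,dy$$

is a complete Bernstein function, since its Lévy density is completely monotone by the binomial series. Also $\Psi(\infty)=\infty$ and $0<\Psi'(0)<\infty$. The reciprocal of a non-zero complete Bernstein function is a Stieltjes function [17, Theorem 7.3]. Hence $1/\Psi$ is the Laplace transform of a locally integrable, non-increasing function $U$, with $U(\infty)=1/\Psi'(0)>0$. Define

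$$\mathcal PF(t)=c\,t^{-\nu}\int_0^tF(z)\,z^{\nu-1}\,U\big(\log(t/z)\big)\,dz.\tag{A.2}$$

For $q>-\nu$, this operator multiplies $t^q$ by $c/(\Phi(q)+c)$. In particular, $\mathcal P1=1$.

**Lemma A.1.** *Suppose that $|F(z)|\le C\min(1,z^{-q})$ for some $q>\nu$. Then $t^\nu\mathcal PF(t)$ is bounded, and as $t\to\infty$ it converges to $c\,U(\infty)\int_0^\infty F(z)z^{\nu-1}dz$.*

*Proof.* For $\log(t/z)\ge1$ we have $U(\log(t/z))\le U(1)$, so dominated convergence applies to this part of (A.2). The remaining part contributes at most $C\min(t^\nu,t^{\nu-q})\int_0^1U$ to $t^\nu|\mathcal PF(t)|$. ∎

## References

[1] E. Abi Jaber and O. El Euch. Markovian structure of the Volterra Heston model. *Statist. Probab. Lett.* 149, 2019. arXiv:1803.00477.

[2] E. Abi Jaber, M. Larsson and S. Pulido. Affine Volterra processes. *Ann. Appl. Probab.* 29, 2019.

[3] N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation*. Cambridge University Press, 1987.

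[4] A. Bourdon and T. Jeannin. Moments in rough Bergomi and boundary attainment in rough Heston. arXiv:2606.07482, 2026.

[5] O. El Euch and M. Rosenbaum. The characteristic function of rough Heston models. *Math. Finance* 29, 2019.

[6] M. Friesen, S. Gerhold and K. Wiedermann. Boundary behaviour of the Volterra square-root process. arXiv:2606.07290, 2026.

[7] F. Huber. Pathwise non-uniqueness of the rough CIR and the rough Heston model. arXiv:2612.01310, 2026.

[8] T. Hughes. A boundary local time for one-dimensional super-Brownian motion and applications. *Electron. J. Probab.* 24, 2019.

[9] K. Itô. Poisson point processes attached to Markov processes. *Proc. Sixth Berkeley Symp.*, Vol. III, 1972.

[10] T. Jaisson and M. Rosenbaum. Rough fractional diffusions as scaling limits of nearly unstable heavy tailed Hawkes processes. *Ann. Appl. Probab.* 26, 2016.

[11] G. F. Lawler and M. A. Rezaei. Minkowski content and natural parameterization for the Schramm–Loewner evolution. *Ann. Probab.* 43, 2015.

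[12] C. Mönch. Universality for persistence exponents of local times of self-similar processes with stationary increments. arXiv:1811.02417, 2018.

[13] C. Mueller, L. Mytnik and E. Perkins. On the boundary of the support of super-Brownian motion. *Ann. Probab.* 45, 2017.

[14] L. Mytnik and E. Perkins. The dimension of the boundary of super-Brownian motion. *Probab. Theory Related Fields* 174, 2019.

[15] E. Neuman. Pathwise nonuniqueness in the rough Heston model. arXiv:2612.02277, 2026.

[16] D. Revuz and M. Yor. *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, 1999.

[17] R. L. Schilling, R. Song and Z. Vondraček. *Bernstein Functions*, 2nd ed. De Gruyter, 2012.

[18] A. Tanaka. Boundary layer limits for Markovian approximations of the Volterra square-root process. arXiv:2612.34446, 2026.

[19] G. Žitković. A superprocess-based approach to rough CIR processes and Feller random measures. arXiv:2610.05675, 2026.
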